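\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wZ}{\widehat{\Z}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
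\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Profinite invariance of jump loci]{A short proof of the profinite
invariance of cohomology jump loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suciu has shown that an isomorphism between the profinite completions of
the fundamental groups of two smooth quasi-projective varieties or compact
K\"ahler manifolds identifies their degree-one jump loci up to isogeny.  We
give a short proof of the whole theorem, including its assertions on finite
covers and higher degrees.  Twisted Betti numbers at a torsion character are
compared by reduction modulo one prime.  The isogeny is then given by a
formula: write the transport of torsion characters with linearly independent
profinite exponents, and replace the exponents by congruent integers.  This
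substitution respects the loci by Dedekind's lemma on the independence of
characters.  As a by-product, a single linear isomorphism matches the
tropicalized loci pulled back from all finite covers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Profinite invariants}

Conjugate complex varieties can have different fundamental groups
\cite{Serre64}, but these groups always have the same profinite completion.
One would therefore like to know how much topology the completion retains.
It detects fibering of compact $3$-manifolds \cite{JZ}, and it determines the
Bieri--Neumann--Strebel invariant within the class of K\"ahler groups
\cite{HLPSV}.  Suciu \cite{Suciu} recently added the cohomology jump loci of
smooth quasi-projective varieties and compact K\"ahler manifolds to this
list.  The purpose of this note is to give a simpler proof of that result.

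\subsection{Jump loci}
\label{subsec:loci}

All spaces are connected.  Let $X$ be a space with finitely generated
fundamental group $G$.  For a representation $\tau\colon G\to\GL_d(K)$ over a
field $K$, put
\[
b_q(X,\tau)=\dim_K H_q(X;K^d_\tau).
\]
For $\rho$ in the character group $\TT_G=\Hom(G,\C^\times)$, the number
$b_q(X,\rho)$ is called the depth of $\rho$.  If $N\le G$ has finite index
and $Y\to X$ is the associated cover, the \emph{jump loci} of $X$, and the
pull-backs of those of $Y$, are
\begin{align*}
\VV^q_s(X)&=\{\rho\in\TT_G : b_q(X,\rho)\ge s\},\\
\VV^q_s(X;N)&=\{\rho\in\TT_G : b_q(Y,\rho|_N)\ge s\}.
\end{align*}
In particular, $\VV^q_s(X;G)=\VV^q_s(X)$.

A \emph{torsion coset} is a set $xS$, where $x$ has finite order and $S$ is
a (connected) algebraic subtorus.  As in \cite{Suciu}, a finite union of
torsion cosets is called \emph{torsion-toral}.  Apart from textbook facts,
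we use only the following result, on which \cite{Suciu} also rests.

\begin{theorem}[{Budur--Wang \cite[Thm.~1.1]{BW}, Wang \cite[Thm.~1.3]{Wang}}]
\label{thm:structure}
If $X$ is a smooth complex quasi-projective variety or a compact K\"ahler
manifold, then every $\VV^q_s(X)$ is torsion-toral.
\end{theorem}

The cited papers use cohomology, which changes the loci by
$\rho\mapsto\rho^{-1}$.

\subsection{Results}
\label{subsec:results}

Let $G_i=\pi_1(X_i)$ for $i=1,2$, and let
$\phi\colon\wG_1\to\wG_2$ be an isomorphism of profinite groups.  A
homomorphism $\lambda$ from $G_2$ to a finite group $F$ has a unique
continuous extension $\widehat\lambda$ to $\wG_2$.  Its \emph{transport}
$\lambda^\phi$ is the composite
\[
G_1\longrightarrow\wG_1\xrightarrow{\ \phi\ }\wG_2
\xrightarrow{\ \widehat\lambda\ }F .
\]
Since $G_i$ has dense image in $\wG_i$, transport preserves images, commutes
with products and with homomorphisms of finite groups, and is undone by
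transport along $\phi^{-1}$.  Thus $\rho\mapsto\rho^\phi$ is an isomorphism
between the torsion subgroups of $\TT_{G_2}$ and $\TT_{G_1}$.  It is dual to
the map $\phi_\ab\colon(G_1)_\ab\otimes\wZ\to(G_2)_\ab\otimes\wZ$ induced by
$\phi$.

Finite-index subgroups $N_i\le G_i$ form a \emph{corresponding pair} if they
are the preimages of open subgroups $U\le\wG_1$ and $\phi(U)\le\wG_2$.  A
group $G$ is \emph{good} \cite[Ch.~I, \S2.6]{Serre97} if
$H^*(\wG;M)\to H^*(G;M)$ is bijective for all finite $G$-modules $M$.  For a
homomorphism $L\colon(G_1)_\ab\to(G_2)_\ab$, we write
$L^\vee\colon\TT_{G_2}\to\TT_{G_1}$ for its dual.  The following is the
first theorem of \cite[\S1.3]{Suciu}.

\begin{theoremalph}[Suciu]
\label{thm:main}
Suppose that each of $X_1$, $X_2$ is a smooth complex quasi-projective
variety or a compact K\"ahler manifold, and that $\phi\colon\wG_1\to\wG_2$
is an isomorphism.  Put $k=\infty$ if both spaces are aspherical with good
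fundamental groups, and $k=1$ otherwise.
\begin{enumerate}[label=\textup{(\roman*)}, itemsep=2pt]
\item \label{A-depth}
For all torsion characters $\rho$ of $G_2$ and all $q\le k$, we have
$b_q(X_1,\rho^\phi)=b_q(X_2,\rho)$.
\item \label{A-rigid}
If $\phi_\ab=u\cdot(\psi\otimes\wZ)$ for some $u\in\wZ^\times$ and some
isomorphism $\psi\colon(G_1)_\ab\to(G_2)_\ab$, then $\psi^\vee$ maps
$\VV^q_s(X_2)$ onto $\VV^q_s(X_1)$ for all $q\le k$ and $s\ge1$.
\item \label{A-isog}
Let $m\ge1$, and let $\NN$ be a finite set of corresponding pairs, which may
include $(G_1,G_2)$.  Then some injective homomorphism
$L\colon(G_1)_\ab\to(G_2)_\ab$, with finite cokernel and with
$L\otimes\Z/m=\phi_\ab\otimes\Z/m$, has the following property.  For all
$(N_1,N_2)\in\NN$, $q\le k$, and $s\ge1$, the rule $C\mapsto L^\vee(C)$ is a
dimension-preserving bijection from the irreducible components of
$\VV^q_s(X_2;N_2)$ to those of $\VV^q_s(X_1;N_1)$.
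\end{enumerate}
\end{theoremalph}

We also recover the version for CW-complexes, \cite[Thm.~2.4]{Suciu}, and we
show that one $L$ matches the tropicalized loci of all corresponding pairs,
where \cite[Cor.~6.15]{Suciu} treats finitely many at a time.  The results of
\cite{Suciu} on lower central series and on arrangements are not discussed
here.

\subsection{Comparison with earlier work}
\label{subsec:earlier}

The proof in \cite{Suciu}, the only earlier one known to us, first compares
the torsion points of the loci and then passes to the loci themselves.  We
keep this plan and replace both steps.

In the first step, \cite[\S\S2--4]{Suciu} compares the Betti numbers of
cyclic covers, expands them as sums over Galois orbits of characters, and
isolates one depth by M\"obius inversion.  This involves the completions of
finite-index subgroups and, for the pulled-back loci, the goodness of these
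subgroups.  We instead reduce the local system itself modulo a prime.  It
becomes a finite module, whose cohomology can be read off from $\wG$.
Passing to a cover only changes the rank of the local system.

In the second step, \cite[\S6.1]{Suciu} begins by pairing off the components
with the help of divisible subgroups.  Pontryagin duality turns the pairing
into conditions on sublattices, and these are solved for $L$ using the
flatness of $\wZ$.  Determinants and a separate treatment of torsion then
show that $L$ is nondegenerate, globally and on each component.  In our
proof there are no conditions to solve.  The map $L^\vee$ is given by
formula~\eqref{eq:f}, which involves the loci only through the choice of a
modulus.  The bijection of components and the surjectivity of $L^\vee$ both
follow by applying the same formula to $\phi^{-1}$.

Several ingredients are borrowed.  The device of expanding $\phi_\ab$ with
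independent coefficients in $\wZ$ and specializing them to integers is due to
Liu \cite[\S3]{Liu}, building on Jaikin-Zapirain \cite{JZ}; it was applied to
fibering and to BNS invariants in \cite{HK,HLPSV}.  What we add is that, by a
profinite analogue of Kronecker's density theorem, such a specialization
automatically respects torsion cosets.  Twisted homology with finite
coefficients is compared across profinite isomorphisms in \cite[\S4.1]{BF}.
Changing the characteristic through a cyclotomic ring is also standard
\cite[\S4.5]{CDS}, and large primes are used for untwisted Betti numbers in
\cite[\S4]{Suciu}.  The deduction of \ref{A-rigid} from \ref{A-depth} is
Suciu's.

\subsection{Organization}

Sections~\ref{sect:torsion} and~\ref{sect:isogeny} carry out the two steps,
independently of each other.  Section~\ref{sect:loci} combines them to prove
Theorem~\ref{thm:main}, and ends with the two supplements mentioned above.

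\section{From finite coefficients to torsion characters}
\label{sect:torsion}

Here we compare the torsion points of the loci.  We keep the hypotheses of
Theorem~\ref{thm:main}, replace each $X_i$ by a homotopy equivalent finite
CW-complex, and fix $q\le k$.

\begin{lemma}
\label{lem:betti}
Let $R=\Z[e^{2\pi i/n}]\subset\C$, and let $\tau\colon G_2\to\GL_d(R)$ have
finite image.  Then, over $\C$, we have $b_q(X_1,\tau^\phi)=b_q(X_2,\tau)$.
\end{lemma}

\begin{proof}
For every finite $G_i$-module $M$,
\begin{equation}
\label{eq:finite}
H^q(X_i;M)\cong H^q(G_i;M)\cong H^q(\wG_i;M).
\end{equation}
If $k=\infty$, this holds by asphericity and goodness.  If $q\le1$, the first
isomorphism holds for any space.  For the second, a $1$-cocycle $G_i\to M$
amounts to a lift of the action $G_i\to\Aut(M)$ to the finite group
$M\rtimes\Aut(M)$, so it extends uniquely to a continuous cocycle on $\wG_i$;
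invariants and coboundaries correspond by density.

Now let $\sigma$ be a representation of $G_2$ over a finite field.  Homology
with coefficients in $\sigma$ is dual to cohomology with coefficients in the
dual module, and $\phi$ identifies the right-hand sides of \eqref{eq:finite}
for the duals of $\sigma^\phi$ and $\sigma$.  Hence
$b_q(X_1,\sigma^\phi)=b_q(X_2,\sigma)$.

The two numbers in the lemma are determined by the ranks of finitely many
matrices over $R$, namely the cellular boundary matrices of $X_1$ and $X_2$
twisted by $\tau^\phi$ and $\tau$.  Choose a nonzero minor of maximal size in
each nonzero matrix.  Only finitely many maximal ideals of $R$ contain one of
these minors; let $\mathfrak p$ be any other.  Reduction to the finite field
$R/\mathfrak p$ preserves all the ranks.  If $\sigma$ is the reduction of
$\tau$, then $\sigma^\phi$ is that of $\tau^\phi$, and so
\[
b_q(X_1,\tau^\phi)=b_q(X_1,\sigma^\phi)=b_q(X_2,\sigma)=b_q(X_2,\tau).
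\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:covers}
Let $(N_1,N_2)$ be a corresponding pair, with covers $Y_i\to X_i$.  Then
$b_q(Y_1,\rho^\phi|_{N_1})=b_q(Y_2,\rho|_{N_2})$ for every torsion character
$\rho$ of $G_2$.
\end{corollary}

\begin{proof}
Let $U\le\wG_1$ define the pair.  The group $G_2$ acts transitively on the
finite set $\wG_2/\phi(U)$, with point stabilizer $N_2$.  The transported
action of $G_1$ is transitive with point stabilizer $N_1$.  Let $\tau$ be the
permutation representation of $G_2$ tensored with $\rho$.  It has finite
image, and its matrix entries are zero or roots of unity.  Moreover,
$\tau\cong\Ind_{N_2}^{G_2}(\rho|_{N_2})$ and
$\tau^\phi\cong\Ind_{N_1}^{G_1}(\rho^\phi|_{N_1})$.  Apply
Lemma~\ref{lem:betti} and Shapiro's lemma.
\end{proof}

\section{From torsion points to isogenies}
\label{sect:isogeny}

This section involves no topology.  Let $T$ and $T'$ be complex algebraic
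groups, each the product of a torus and a finite abelian group.  Recall that
closed subgroups of such a group are of the same form, and that algebraic
homomorphisms map subtori onto subtori.  Closures are taken in the Zariski
topology.  We write $V_\tors$ for the set of torsion points of a subset $V$,
and $T[m]=\{x\in T: x^m=1\}$.

If $x$ has order $n$ and $z\in\wZ$, then $x^z$ is defined by reducing $z$
modulo $n$.  For the group $\mu_\infty$ of all roots of unity, this
identifies $\End(\mu_\infty)$ with $\wZ$.

\subsection{Replacing profinite exponents by integers}

\begin{lemma}
\label{lem:dense}
Let $S$ be a torus, and let $z_1,\dots,z_r\in\wZ$ be linearly independent
over $\Z$.  Then the points $(t^{z_1},\dots,t^{z_r})$ with $t\in S_\tors$ are
dense in $S^r$.
\end{lemma}

\begin{proof}
A product of dense sets is dense, so we may take $S=\C^\times$.  On the given
points, the Laurent monomial with exponents $a_1,\dots,a_r$ becomes the
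character $t\mapsto t^{a_1z_1+\dots+a_rz_r}$ of $\mu_\infty$.  Distinct
monomials give distinct characters, and these are linearly independent by
Dedekind's lemma.  So no nonzero Laurent polynomial vanishes at all the
points.
\end{proof}

The case $r=1$, $z_1=1$ shows that torsion points are dense in every
torsion-toral set.

\begin{lemma}
\label{lem:special}
Let $\theta\colon T_\tors\to T'_\tors$ be a homomorphism of abstract groups,
and let $m\ge1$.  There is an algebraic homomorphism $f\colon T\to T'$ that
agrees with $\theta$ on $T[m]$ and satisfies
\begin{equation}
\label{eq:key}
\theta(x)\,f(S)\subseteq\overline{\theta(xS_\tors)}
\end{equation}
for every $x\in T_\tors$ and every subtorus $S\subseteq T$.
\end{lemma}

\begin{proof}
Write $T=(\C^\times)^b\times E$ and $T'=(\C^\times)^{b'}\times E'$, with $E$
and $E'$ finite.  On $E$ the map $\theta$ is algebraic.  It sends the
divisible group $\mu_\infty^b$ into $\mu_\infty^{b'}$, by a matrix with
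entries in $\wZ$.  Expanding this matrix in matrix units, we get
\begin{equation}
\label{eq:theta}
\theta(t)=f_1(t^{z_1})\cdots f_r(t^{z_r})\qquad(t\in T_\tors)
\end{equation}
for some algebraic homomorphisms $f_j\colon T\to T'$ and some $z_j\in\wZ$.
As $\wZ$ is torsion-free, the $z_j$ generate a free abelian group.  After
expressing them in a basis of this group and regrouping the factors, we may
assume that $z_1,\dots,z_r$ are linearly independent over $\Z$.

Choose integers $n_j\equiv z_j\pmod m$, and define
\begin{equation}
\label{eq:f}
f(t)=f_1(t^{n_1})\cdots f_r(t^{n_r})\qquad(t\in T).
\end{equation}
Then $f=\theta$ on $T[m]$.  By \eqref{eq:theta}, the morphism
\[
S^r\longrightarrow T',\qquad
(t_1,\dots,t_r)\longmapsto\theta(x)f_1(t_1)\cdots f_r(t_r)
\]
sends the dense set of Lemma~\ref{lem:dense} into $\theta(xS_\tors)$, so it
sends all of $S^r$ into the closure.  Taking $t_j=t^{n_j}$ with $t\in S$
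gives \eqref{eq:key}.
\end{proof}

\subsection{Components}

Now let $\theta\colon T_\tors\to T'_\tors$ be an isomorphism.  Call a pair of
torsion-toral sets $V\subseteq T$, $V'\subseteq T'$ \emph{matched} if
$\theta(V_\tors)=V'_\tors$.  The next statement corresponds to
\cite[Lem.~6.2 and Prop.~6.3]{Suciu}.

\begin{proposition}
\label{prop:isogeny}
Given $m\ge1$ and finitely many matched pairs, there is a surjective
algebraic homomorphism $f\colon T\to T'$ with finite kernel, equal to
$\theta$ on $T[m]$, such that for each given pair $(V,V')$ the rule
$C\mapsto f(C)$ is a dimension-preserving bijection from the irreducible
components of $V$ to those of $V'$.
\end{proposition}

\begin{proof}
Add $(T,T')$ to the given pairs.  For each set occurring in one of the pairs
and each of its components $C$, choose a torsion point $x_C\in C$ lying on no
other component of that set.  This is possible because $C_\tors$ is dense in
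$C$.  Replacing $m$ by a multiple, we may assume that $m\ge2$ and that
$x_C^m=1$ for all these points.

Apply Lemma~\ref{lem:special} to $\theta$ and to $\theta^{-1}$, obtaining
$f\colon T\to T'$ and $g\colon T'\to T$.  These maps are mutually inverse on
$m$-torsion.  Their kernels are therefore finite, since an infinite closed
subgroup contains an element of order $m$.

Let $(V,V')$ be one of the pairs, and let $C=x_CS$ be a component of $V$.  By
\eqref{eq:key}, we have $f(C)=\theta(x_C)f(S)\subseteq V'$, so $f(C)$ lies in
a component $C'$ of $V'$.  In the same way, $g(C')$ lies in a component of
$V$.  That component contains $g(f(x_C))=x_C$, so it is $C$.  Thus
\[
f(C)\subseteq C'\qquad\text{and}\qquad g(C')\subseteq C .
\]
Since the kernels are finite, $\dim C\le\dim C'\le\dim C$.  Both inclusions
are then between cosets of tori of the same dimension, hence are equalities.
The same argument applies starting from a component of $V'$, so $f$ and $g$
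induce mutually inverse bijections of components.  For the pair $(T,T')$,
this shows that $f$ is onto.
\end{proof}

\section{Jump loci up to isogeny}
\label{sect:loci}

We now take $T=\TT_{G_2}$, $T'=\TT_{G_1}$, and $\theta(\rho)=\rho^\phi$.

\subsection{Varieties and K\"ahler manifolds}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Part~\ref{A-depth} is Corollary~\ref{cor:covers} with $N_i=G_i$.

For \ref{A-rigid}, note that for any torsion character $\chi$ of $G_i$ and
any $u\in\wZ^\times$,
\begin{equation}
\label{eq:galois}
b_q(X_i,\chi^u)=b_q(X_i,\chi),
\end{equation}
because the automorphism $\zeta\mapsto\zeta^u$ of $\Q(\mu_\infty)$ preserves
the ranks of the twisted boundary matrices.  By hypothesis,
$\rho^\phi=(\psi^\vee\rho)^u$ for every torsion character $\rho$ of $G_2$.
So \ref{A-depth} and \eqref{eq:galois} show that $\psi^\vee(\VV^q_s(X_2))$
and $\VV^q_s(X_1)$ have the same torsion points.  Both sets are torsion-toral
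by Theorem~\ref{thm:structure}, so they are equal.

For \ref{A-isog}, observe that the torsion cosets are exactly the connected
components of closed subgroups: $xS$ is a component of $\langle x\rangle S$,
and a closed subgroup is the product of a torus and a finite group.  The
preimage of a component of a closed subgroup $H$ under an algebraic
homomorphism is a union of components of the preimage of $H$.  Hence
preimages of torsion-toral sets are torsion-toral.  A finite cover of $X_i$
is again smooth quasi-projective or compact K\"ahler, so
Theorem~\ref{thm:structure}, pulled back along $\TT_{G_i}\to\TT_{N_i}$, shows
that every $\VV^q_s(X_i;N_i)$ is torsion-toral.  By
Corollary~\ref{cor:covers}, the pair
\begin{equation}
\label{eq:pairs}
\bigl(\VV^q_s(X_2;N_2),\ \VV^q_s(X_1;N_1)\bigr)
\end{equation}
is matched whenever $q\le k$ and $(N_1,N_2)$ is a corresponding pair.

For $(N_1,N_2)\in\NN$, only finitely many of these pairs are nonempty, since
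a depth in degree $q$ is at most the number of $q$-cells of the cover.  Let
$f$ be the map that Proposition~\ref{prop:isogeny} provides for them.  The
group of algebraic characters of $\TT_{G_i}$ is $(G_i)_\ab$, so $f=L^\vee$
for a unique $L\colon(G_1)_\ab\to(G_2)_\ab$.  As $f$ is surjective with
finite kernel, $L$ is injective with finite cokernel.  Finally, the
restrictions of $f$ and $\theta$ to $T[m]$ are dual to $L\otimes\Z/m$ and
$\phi_\ab\otimes\Z/m$, so these two maps coincide.
\end{proof}

\begin{remark}
Every proof needs some geometric input such as
Theorem~\ref{thm:structure}.  For $\phi=\id$, $\psi=-\id$, and $u=-1$,
part~\ref{A-rigid} says that the loci are stable under inversion.  This fails
for the presentation complex of $\langle a,t\mid tat^{-1}=a^2\rangle$, whose
locus $\VV^1_1\subset\C^\times$ consists of $1$ and exactly one of
$2^{\pm1}$.
\end{remark}

\subsection{CW-complexes}

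In \cite[Thm.~2.4]{Suciu}, the shape of the loci and the equality of the
Betti numbers of cyclic covers are taken as hypotheses.  That version needs
one further observation, which is \cite[Lem.~2.5]{Suciu} proved by induction
instead of inversion.

\begin{theorem}[Suciu]
\label{thm:cw}
Let $k\ge1$ be an integer, and let $X_1$, $X_2$ be CW-complexes with finite
$k$-skeleta whose loci $\VV^q_s(X_i)$ are torsion-toral for $q\le k$.  Let
$\phi\colon\wG_1\to\wG_2$ be an isomorphism such that, for every epimorphism
$\lambda$ from $G_2$ to a finite cyclic group, the covers defined by
$\lambda^\phi$ and $\lambda$ have equal Betti numbers in degrees $q\le k$.
Then the conclusions of Theorem~\textup{\ref{thm:main}} hold for this $k$,
with $\NN=\{(G_1,G_2)\}$.
\end{theorem}

\begin{proof}
We prove \ref{A-depth} by induction on the order $n$ of $\rho$.  By Shapiro's
lemma and the splitting of the regular representation of $\Z/n$, the
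hypothesis for $\lambda=\rho$ reads
\[
\sum_{j=1}^n b_q\bigl(X_1,(\rho^j)^\phi\bigr)=\sum_{j=1}^n b_q(X_2,\rho^j).
\]
The terms with $\gcd(j,n)>1$ agree by induction.  On each side, every other
term equals the term $j=1$, by \eqref{eq:galois}.  This proves
\ref{A-depth}.  Parts \ref{A-rigid} and \ref{A-isog} follow from it exactly
as before.
\end{proof}

If these hypotheses are imposed instead on finitely many pairs of
corresponding covers and on the restrictions of $\phi$, the same induction
gives the conclusion of Corollary~\ref{cor:covers} for those pairs.  Then
\ref{A-isog} holds for them, as in \cite[Prop.~6.11]{Suciu}.

\subsection{Tropicalizations}

For a torsion-toral set $V\subseteq\TT_G$, let $\Trop(V)$ be the union, over
the components $xS$ of $V$, of the linear subspaces
$\{\xi\in\Hom(G,\R): e^\xi\in S\}$.  Write $L^\vee_\R$ for the linear
isomorphism $\xi\mapsto\xi\circ L$.  The next corollary contains the tropical
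assertions of \cite[Thm.~2.4 and Prop.~6.11]{Suciu}.

\begin{corollary}
\label{cor:trop}
The homomorphism $L$ constructed above satisfies
$L^\vee_\R(\Trop(V))=\Trop(V')$ for every matched pair $(V,V')$.  In the
setting of Theorem~\textup{\ref{thm:main}}, this applies to the pairs
\eqref{eq:pairs} for all corresponding finite covers at once.
\end{corollary}

\begin{proof}
Let $f=L^\vee$ and $g=M^\vee$ be the maps in the proof of
Proposition~\ref{prop:isogeny}.  If $xS$ is a component of $V$, with $x$
torsion, then by \eqref{eq:key} the coset $\theta(x)f(S)$ lies in a component
$x'S'$ of $V'$, and so $f(S)\subseteq S'$.  Hence
$L^\vee_\R(\Trop(V))\subseteq\Trop(V')$, and likewise
$M^\vee_\R(\Trop(V'))\subseteq\Trop(V)$.  The linear map
$h=L^\vee_\R M^\vee_\R$ is invertible, as $fg$ has finite kernel, and it maps
$\Trop(V')$ into itself.  The descending chain of algebraic sets
$h^n(\Trop(V'))$ stabilizes, so $h(\Trop(V'))=\Trop(V')$.  The first
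inclusion is therefore an equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
M.~Boileau and S.~Friedl, \emph{The profinite completion of $3$-manifold
groups, fiberedness and the Thurston norm}, What's Next? The Mathematical
Legacy of William P. Thurston, Ann. of Math. Stud., vol.~205, Princeton Univ.
Press, 2020, pp.~21--44.

\bibitem{BW}
N.~Budur and B.~Wang, \emph{Cohomology jump loci of quasi-projective
varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), no.~1,
227--236.

\bibitem{CDS}
D.~C. Cohen, G.~Denham, and A.~I. Suciu, \emph{Torsion in Milnor fiber
homology}, Algebr. Geom. Topol. \textbf{3} (2003), 511--535.

\bibitem{HK}
S.~Hughes and D.~Kielak, \emph{Profinite rigidity of fibring}, Rev. Mat.
Iberoam. \textbf{41} (2025), no.~4, 1305--1336.

\bibitem{HLPSV}
S.~Hughes, C.~Llosa~Isenrich, P.~Py, M.~Stover, and S.~Vidussi,
\emph{Profinite rigidity of K\"ahler groups: Riemann surfaces and subdirect
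products}, Adv. Math. \textbf{506} (2026), Paper No.~111343.

\bibitem{JZ}
A.~Jaikin-Zapirain, \emph{Recognition of being fibered for compact
$3$-manifolds}, Geom. Topol. \textbf{24} (2020), no.~1, 409--420.

\bibitem{Liu}
Y.~Liu, \emph{Finite-volume hyperbolic $3$-manifolds are almost determined by
their finite quotient groups}, Invent. Math. \textbf{231} (2023), no.~2,
741--804.

\bibitem{Serre64}
J.-P. Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non
hom\'eomorphes}, C. R. Acad. Sci. Paris \textbf{258} (1964), 4194--4196.

\bibitem{Serre97}
J.-P. Serre, \emph{Galois cohomology}, Springer-Verlag, Berlin, 1997.

\bibitem{Suciu}
A.~I. Suciu, \emph{Profinite completions and cohomology jump loci},
\href{https://arxiv.org/abs/2609.38675}{arXiv:2609.38675}, 2026.

\bibitem{Wang}
B.~Wang, \emph{Torsion points on the cohomology jump loci of compact K\"ahler
manifolds}, Math. Res. Lett. \textbf{23} (2016), no.~2, 545--563.

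\end{thebibliography}

\end{document}
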